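\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\mcK}{\mathcal K}

\title[The universal pairing for $2$-complexes is not positive]{A short proof that the universal pairing for \texorpdfstring{$2$}{2}-complexes is not positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov, Krushkal and Nicholson showed that any two $2$-complexes with the same fundamental group and Euler characteristic give rise to a null vector for the universal pairing, and that non-zero null vectors exist. We give a short, self-contained proof of both statements. Our non-zero null vector is the difference of two complexes with two $2$-cells each, which are told apart by one cup product modulo $5$. The argument also works in all higher dimensions.
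\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gluing manifolds along a common boundary defines the \emph{universal pairing} of \cite{FKNSWW} on their formal linear combinations. A vector $x$ is \emph{null} if $\langle x,x\rangle=0$, and positivity means that the only null vector is $0$. Positivity holds up to dimension $3$ \cite{CFW,FKNSWW} and fails from dimension $4$ on \cite{FKNSWW,KT}. The basic $4$-dimensional null vector is the difference of two copies of one manifold, a cork, with differently parametrized boundaries.

Khovanov, Krushkal and Nicholson \cite{KKN} studied the corresponding pairing for $2$-complexes. These are glued along a wedge of $n$ circles and taken up to $3$-deformation, the equivalence relation in the Andrews--Curtis conjecture. Their main result has two parts. First, any two $2$-complexes with the same $\pi_1$ and $\chi$ can be deformed so that their difference is a null vector \cite[Theorem 4.1]{KKN}. Second, non-zero null vectors exist for each $n\geq 3$ \cite[Corollary 4.5]{KKN}. They prove the first part by Tietze transformations. The second is then deduced from a theorem of Lustig \cite{Lu}, which supplies homotopy inequivalent $2$-complexes with the same $\pi_1$ and $\chi$.

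We prove the two parts in Theorems \ref{thm: null} and \ref{thm: nonzero}, using only textbook algebraic topology. The main simplification is that homotopy inequivalent complexes are not needed. As with corks, it is enough that the complexes differ \emph{relative to the boundary}, and this is much easier to arrange. Our null vector is
\[
\langle a,t \mid a^5,\ [t,a]\rangle\ -\ \langle a,t \mid a^5,\ [t,a^2]\rangle .
\]
The two complexes become equivalent once the boundary is forgotten. However, the boundary circles single out two cohomology classes modulo $5$, whose cup product is $\pm1$ in the first complex and $\pm2$ in the second. This example also settles the cases $n=1,2$, which are not covered in \cite{KKN}. Twisting a commutator in this way is an idea of Metzler \cite{Me}, see also \cite{Si}, and the cup product is an elementary substitute for the polarised form of his bias invariant, cf.\ \cite[Section 3]{HN}.

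For the first part we keep the outline of \cite{KKN}, which goes back to Tietze \cite{Ti}: pass to the union of the two generating sets, and then use that each set of relators is redundant given the other. Remark \ref{rem: converse} shows that every proof has to arrive at such a pair of presentations. The saving here is in the execution. The first step consists of elementary expansions, and the second is one homotopy of attaching maps. We do not need the correspondence between $3$-deformations and moves on presentations, a map between the two complexes, or any rewriting of relators. The variant of the pairing in \cite[Section 5]{KKN}, based on a finer equivalence relation, is a separate topic and is not considered here.

Section \ref{sec: higher} treats higher dimensions. There the proof of non-positivity in \cite[Section 6]{KKN} relies on results of Dyer \cite{Dy}, Sieradski--Dyer \cite{SD} and Wall \cite{Wa}, among others. Our argument uses none of them, and it removes the restriction to finite fundamental groups.

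\section{Complexes and deformations}\label{sec: background}

A \emph{$d$-complex} is a finite CW complex $K$ of dimension at most $d$. Its $k$-skeleton is denoted by $K^k$. A group presentation also stands for its standard $2$-complex.

An \emph{elementary $k$-expansion} attaches a ball $D^k$ to $K$ along a map from a hemisphere of $\partial D^k$ to $K^{k-1}$. It adds one $(k-1)$-cell and one $k$-cell, and its inverse is an \emph{elementary collapse}. A \emph{$k$-deformation} is a finite sequence of expansions and collapses of dimension at most $k$. It is \emph{relative to} a subcomplex $A$ if no cell of $A$ is removed. In that case it gives a homotopy equivalence which is the identity on $A$.

Contracting a maximal tree in a connected $2$-complex makes the $1$-skeleton a wedge of circles. As in \cite[proof of Lemma 4.2]{KKN}, this passage to a single vertex is counted as a $2$-deformation. (The convention is unnecessary if any graph is allowed as the boundary; see Theorem \ref{thm: null higher}.)

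The one fact about deformations that we need is a classical observation of Whitehead, cf.\ \cite[Lemma 2.1]{HM}.

\begin{lemma}\label{lem: homotopy}
Let $K$ be a $d$-complex, and let $\phi_j,\psi_j\colon S^{d-1}\to K^{d-1}$ be homotopic in $K$, for $1\le j\le m$. Then the complexes obtained from $K$ by attaching $d$-cells along the $\phi_j$, respectively along the $\psi_j$, are related by a $(d+1)$-deformation relative to $K$.
\end{lemma}

\begin{proof}
Attach $m$ copies of $D^d\times[0,1]$ to $K$ along the homotopies $S^{d-1}\times[0,1]\to K$. Collapsing them through the faces $D^d\times 1$ leaves the first complex, and collapsing them through the faces $D^d\times 0$ leaves the second.
\end{proof}

\section{The universal pairing for complexes}\label{sec: pairing}

We recall \cite[Definitions 3.1 and 6.1]{KKN}. Until Section \ref{sec: higher} only the case $d=2$ is used.

\begin{definition}
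Let $d\ge2$ and let $A$ be a $(d-1)$-complex. Denote by $\mcK^d_A$ the set of $d$-complexes containing $A$ as a subcomplex, modulo $(d+1)$-deformations relative to $A$. We call $A$ the \emph{boundary}. When $d=2$ and $A=\vee^nS^1$, this set is denoted by $\mcK_n$.
\end{definition}

Let $\kk$ be a non-zero commutative ring. The gluing $K\cdot L=K\cup_AL$ makes the free module $\kk\mcK^d_A$ a commutative $\kk$-algebra. The \emph{universal pairing} $\langle x,y\rangle$ is the product $x\cdot y$ with the boundary forgotten. Thus $x\cdot x=0$ implies that $x$ is a null vector. All vectors below have coefficients $\pm1$, so for $\kk=\mathbb C$ it does not matter whether one argument is conjugated.

\section{Stable equivalence and null vectors for \texorpdfstring{$2$}{2}-complexes}\label{sec: main}

We begin with \cite[Theorem 4.1]{KKN}, including its requirement that the boundary be the whole $1$-skeleton.

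\begin{theorem}\label{thm: null}
Suppose that the connected $2$-complexes $L_1,L_2$ have isomorphic fundamental groups and equal Euler characteristics. Then there are $2$-complexes $L_1',L_2'$ with a common $1$-skeleton $\vee^nS^1$ such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item each $L_i'$ is obtained from $L_i$ by a $2$-deformation;
\item the element $x=L_1'-L_2'$ of $\kk\mcK_n$ has $x\cdot x=0$, and hence $\langle x,x\rangle=0$.
\end{enumerate}
\end{theorem}

The hypothesis holds, in particular, when $L_1$ and $L_2$ are simple homotopy equivalent. In this sense the pairing cannot separate simple homotopy equivalence from $3$-deformation. The following criterion will be used throughout.

\begin{lemma}\label{lem: square}
Let $K_1,K_2$ each be obtained from a connected $(d-1)$-complex $A$ by attaching $m$ cells of dimension $d$. If the two maps $\pi_{d-1}(A)\to\pi_{d-1}(K_i)$ have the same kernel, then $x=K_1-K_2$ satisfies $x\cdot x=0$ in $\kk\mcK^d_A$.
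\end{lemma}

\begin{proof}
Fix $i$. By hypothesis, the attaching maps of the $d$-cells of both complexes are null-homotopic in $K_i$. So $K_i\cdot K_1$ and $K_i\cdot K_2$ both arise from the connected complex $K_i$ by attaching $m$ cells along null-homotopic maps. By Lemma \ref{lem: homotopy} they are equal in $\mcK_A^d$. Hence $K_i\cdot x=0$ for $i=1,2$, and so $x\cdot x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: null}]
Contract maximal trees, and identify both fundamental groups with one group $G$. Let $\Gamma=L_1^1\vee L_2^1=\vee^nS^1$. Each circle of $\Gamma$ represents an element of $G$, which defines a homomorphism $\rho\colon\pi_1(\Gamma)\to G$.

For each circle $c$ of $\Gamma$ not in $L_i$, choose an edge loop $w$ in $L_i$ representing $\rho(c)$, and add to $L_i$ the circle $c$ and a $2$-cell with boundary $cw^{-1}$. These are elementary $2$-expansions. The resulting complex $L_i'$ has $1$-skeleton $\Gamma$, and by construction the map $\pi_1(\Gamma)\to\pi_1(L_i')=G$ is $\rho$. The number of its $2$-cells is $\chi(L_i)-\chi(\Gamma)$. Neither $\rho$ nor this number depends on $i$, so Lemma \ref{lem: square} applies.
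\end{proof}

\begin{remark}\label{rem: converse}
The condition on kernels is also necessary. Let $K_1,K_2\in\mcK_n$ have $1$-skeleton $\vee^nS^1$, and suppose that $K_1\cdot K_1-2K_1\cdot K_2+K_2\cdot K_2=0$. Then $K_1\cdot K_1=K_2\cdot K_2$, since otherwise $K_1\cdot K_1$ would have coefficient $\pm1$ in this sum. Therefore the relators of $K_1$ and of $K_2$ have the same normal closure.
\end{remark}

Next we show that the pairing is not positive. For $n\geq3$ this is \cite[Corollary 4.5]{KKN}. The proof does not use Theorem \ref{thm: null}.

\begin{theorem}\label{thm: nonzero}
If $n\ge2$, then $\kk\mcK_n$ contains an element $x\neq0$ with $x\cdot x=0$.
\end{theorem}

\begin{proof}
Let $a,t$ be two of the circles of $\Gamma=\vee^nS^1$. For $q=1,2$, form $K_q$ by attaching two $2$-cells to $\Gamma$, along $a^5$ and $[t,a^q]$, and let $x=K_1-K_2$. If $a^5=1$ then $a=(a^2)^3$, so $t$ commutes with $a$ exactly when it commutes with $a^2$. The two pairs of relators thus have the same normal closure, and $x\cdot x=0$ by Lemma \ref{lem: square}.

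It remains to distinguish $K_1$ from $K_2$. The cellular boundaries of the two $2$-cells are $5a$ and $0$. Hence $H_2(K_q;\Z)\cong\Z$ is generated by the commutator cell $e$, and restriction identifies $H^1(K_q;\Z/5)$ with $H^1(\Gamma;\Z/5)$. In the basis dual to the circles of $\Gamma$, let $\tau,\alpha$ be the classes corresponding to $t,a$. The cell $e$ defines a map $g\colon S^1\times S^1\to K_q$ which sends the two factors to $t$ and $a^q$, and the fundamental class to $e$. So $g^*\tau$ is the first standard generator of $H^1(S^1\times S^1;\Z/5)$, and $g^*\alpha$ is $q$ times the second. This gives
\begin{equation}\label{eq: cup}
(\tau\smile\alpha)(e)=\pm q\ \in\ \Z/5 .
\end{equation}
A homotopy equivalence $K_1\to K_2$ which is the identity on $\Gamma$ would preserve $\tau$ and $\alpha$, and would send $e$ to $\pm e$. Since $1\not\equiv\pm2 \pmod 5$, there is none. Thus $K_1\neq K_2$ in $\mcK_n$, and $x\neq0$.
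\end{proof}

This completes the proof of the main result of \cite{KKN}. We add two observations on the complexes $K_q=\langle a,t\mid a^5,[t,a^q]\rangle$.

\begin{remark}\hfill
\begin{enumerate}[label=(\roman*)]
\item Once the boundary is forgotten, $K_2$ is $3$-deformation equivalent to $K_1$. Indeed, an expansion, two applications of Lemma \ref{lem: homotopy} and a collapse give
\begin{align*}
K_2\ &\nearrow\ \langle a,b,t\mid a^5,[t,a^2],ba^{-2}\rangle\ \sim\ \langle a,b,t\mid ab^2,[t,b],ba^{-2}\rangle\\
&\sim\ \langle a,b,t\mid ab^2,[t,b],b^5\rangle\ \searrow\ \langle b,t\mid [t,b],b^5\rangle\ \cong\ K_1 .
\end{align*}

\item Theorem \ref{thm: nonzero} also holds for $n=1$. Take the circle $a$ alone as the boundary of $K_q$. Then
\[
K_i\cdot K_j=\langle a,t,u\mid a^5,\ a^5,\ [t,a^i],\ [u,a^j]\rangle .
\]
Replace, in this order, the second relator by $[t,a]$, the third by $[u,a]$ and the fourth by $1$. Each time both the old and the new relator follow from the other three, so Lemma \ref{lem: homotopy} applies. The outcome does not depend on $i,j\in\{1,2\}$, hence $K_1-K_2$ has square zero in $\kk\mcK_1$.

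Suppose that $h\colon K_1\to K_2$ is a homotopy equivalence fixing $a$. Then $h^*\alpha=\alpha+\lambda\tau$ for some $\lambda\in\Z/5$. Also $h^*\tau=\pm\tau$, because $\tau$ is the reduction of a generator of $H^1(K_q;\Z)\cong\Z$. As $\tau\smile\tau=0$, this again contradicts \eqref{eq: cup}. So $K_1\neq K_2$ in $\mcK_1$.
\end{enumerate}
\end{remark}

\section{Null vectors for higher dimensional complexes}\label{sec: higher}

Both arguments carry over to dimensions $d\geq3$. The next statement implies \cite[Theorem 6.2]{KKN}.

\begin{theorem}\label{thm: nonzero higher}
Let $d\ge3$ and $A=S^1\vee S^{d-1}$. Then $\kk\mcK^d_A$ contains an element $x\ne0$ with $x\cdot x=0$.
\end{theorem}

\begin{proof}
Let $t$ and $a$ be the classes of the two spheres, so that $\pi_{d-1}(A)$ is the free $\Z[t^{\pm1}]$-module on $a$. Let $w\colon S^{d-1}\to A$ be the attaching map of the top cell of $S^1\times S^{d-1}$. Let $\mu_q\colon A\to A$ be the wedge of the identity of $S^1$ and a self-map of $S^{d-1}$ of degree $q$. It acts on $\pi_{d-1}(A)$ as multiplication by $q$.

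For $q=1,2$, form $K_q$ by attaching to $A$ one $d$-cell along $5a$ and another, $e$, along $\mu_q\circ w$. The kernel of $\pi_{d-1}(A)\to\pi_{d-1}(K_q)$ is the submodule generated by $5a$ and $qw$. It contains $5w$, so it is the same for $q=1$ and $q=2$. By Lemma \ref{lem: square}, $x=K_1-K_2$ has square zero.

The cellular boundaries of the two $d$-cells are $5a$ and $0$. So $e$ generates $H_d(K_q;\Z)\cong\Z$, and the classes dual to the two spheres of $A$ extend uniquely to $\tau\in H^1(K_q;\Z/5)$ and $\alpha\in H^{d-1}(K_q;\Z/5)$. The map $\mu_q$ extends to a map $S^1\times S^{d-1}\to K_q$ sending the fundamental class to $e$. Hence \eqref{eq: cup} holds, and $x\neq0$ as before.
\end{proof}

\begin{remark}
Let $d\geq 3$, and let $L_1,L_2$ be connected $d$-complexes with the same $(d-1)$-skeleton $A$, equal Euler characteristics and $\pi_{d-1}(L_i)=0$. By Lemma \ref{lem: square}, $L_1-L_2$ has square zero in $\kk\mcK^d_A$. This contains \cite[Theorem 6.3]{KKN}, where the fundamental group is assumed to be finite, and answers the question in \cite[Remark 6.7]{KKN} of whether that assumption can be dropped.
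\end{remark}

Finally, Theorem \ref{thm: null} extends to all dimensions by repeating its proof one skeleton at a time, in the spirit of Whitehead's stabilization theorem \cite{Wh}. For $d=2$ one takes $B=K(G,1)$.

\begin{theorem}\label{thm: null higher}
Let $d\geq2$, and let $L_1,L_2$ be connected $d$-complexes with equal Euler characteristics. Suppose there are maps $f_i\colon L_i\to B$ to a path-connected space which induce isomorphisms on $\pi_k$ for $k\le d-1$. Then elementary expansions of dimension at most $d$ turn $L_1,L_2$ into complexes $L_1',L_2'$ with a common $(d-1)$-skeleton $A$, such that $L_1'-L_2'$ has square zero in $\kk\mcK^d_A$.
\end{theorem}

\begin{proof}
Let $0\le k\le d-1$, and assume that $L_1,L_2$ have a common $(k-1)$-skeleton $C$ on which $f_1=f_2$. For $k=0$ this is vacuous. Let $c\colon D^k\to L_2$ be the characteristic map of a $k$-cell. Since $f_1$ is $(d-1)$-connected, $c|_{\partial D^k}$ extends to a map $w\colon D^k\to L_1$ with $f_1w\simeq f_2c$ relative to $\partial D^k$. By cellular approximation we may take $w$ to have image in $L_1^k$. Add to $L_1$ a copy of the cell $c$, and a $(k+1)$-cell attached along the sphere $c\cup w$. This is an elementary expansion. Extend $f_1$ over the two new cells by $f_2c$ and by the homotopy.

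Do this for all $k$-cells of $L_2$, and symmetrically for all the original $k$-cells of $L_1$. Both complexes now have $k$-skeleton $L_1^k\cup_CL_2^k$, the extended maps agree on it, and the hypotheses of the theorem still hold.

After the step $k=d-1$ we have complexes $L_1',L_2'$ with a common $(d-1)$-skeleton $A$. They have the same number of $d$-cells, since their Euler characteristics agree. For both values of $i$, the kernel of $\pi_{d-1}(A)\to\pi_{d-1}(L_i')$ equals that of $\pi_{d-1}(A)\to\pi_{d-1}(B)$. Now apply Lemma \ref{lem: square}.
\end{proof}

\end{document}
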